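# Stochastic Chemostat Models without Monotonicity: Classification of Long-Time Behavior and Exact Asymptotics at the Wash-Out Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Nguyen, and Yin classified a family of regime-switching chemostat models by the sign of a number $\lambda$, under monotonicity and growth conditions. The first part of this paper removes those conditions. Their standing assumption alone gives extinction at rate $\lambda$ when $\lambda<0$, and exponential ergodicity when $\lambda>0$. When $\lambda=0$, a one-sided Dini condition forces the biomass to zero in probability, and an example shows that this condition cannot be omitted. Under a two-sided Dini condition and a mild moment condition, the critical process is null recurrent, so the bacteria do not die out along sample paths. The second part is quantitative. At the threshold, the logarithm of the biomass rescales to a reflected Brownian motion, and the expected time-averaged biomass is asymptotic to a multiple of $T^{-1/2}$. Just above the threshold, the stationary mean biomass is asymptotic to a multiple of $\lambda$. The two constants are explicitly related.

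## 1 Introduction

Let $S(t)$ and $X(t)$ be the concentrations of substrate and bacteria in a chemostat. Let $\alpha(t)$ be a Markov chain on $\mathcal M=\{1,\dots,m_0\}$ describing the environment. We study the system

$$
\begin{cases}
dS=\Big(\dfrac{S_0-f_0(S,\alpha)}{\theta}-Xf_1(S,X,\alpha)\Big)dt+\sigma_1(\alpha)S\,dW_1,\\[2mm]
dX=X\big(f_2(S,X,\alpha)-k(\alpha)\big)dt+\sigma_2(\alpha)X\,dW_2.
\end{cases}\tag{1.1}
$$

Here $f_0,f_1,f_2$ are the decay, consumption, and growth rates, and $k$ is the total removal rate of the bacteria.

Nguyen, Nguyen, and Yin [14, Theorem 2.2] showed that (1.1) is governed by the growth rate $\lambda$ of a rare bacterial population. For $\lambda<0$, they require that $f_2$ be monotone or satisfy a sign condition at $s=\infty$. For $\lambda>0$, their convergence rates require the opposite sign condition, and are polynomial when $f_0$ grows like $s^q$ with $q<1$. For $\lambda=0$, they require $f_0$ and $f_2$ to be monotone, with positive derivatives in $s$. The conclusion is then that the expected time average of $X$ tends to zero, with no rate.

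General criteria for the noncritical cases appear in [4, 9, 11, 16]; see also [5]. They apply to substantial subclasses of (1.1), subject to Lyapunov conditions controlling the growth rate at infinity. For the critical case, Nguyen and Strickler [15] turned the argument of [14] into a general method. It needs a strict comparison between interior and boundary growth rates, and yields extinction in temporal average. It gives no rate and does not separate recurrence from transience.

Finer critical results are known in other settings. For diffusions with a fixed point, Baxendale proved null recurrence at zero Lyapunov exponent [2], and convergence of the stationary law divided by the exponent [3]. These are the prototypes of Theorems 2.1(iii) and 3.2(ii) below. There the coefficients are smooth and the boundary motion lives on a compact sphere. See also [17] for scalar diffusions and [10] for Darling–Kac laws for random interval maps. In (1.1) the boundary is noncompact, the coefficients are only locally Lipschitz, and the growth rate can be unbounded and heavy-tailed.

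Our approach uses the fact that $S$ is one-dimensional and therefore hits points. Sampling $\ln X$ when $(S,\alpha)$ returns to a fixed state gives a Markov chain on a half-line. A Girsanov transformation compares this chain with a random walk, and takes the place of the comparison theorem. We then use Wiener–Hopf theory [8] and test functions in the manner of Lamperti [12]; see also [6].

Section 2 contains the classification. Section 3 treats the behavior at and near the threshold. Section 4 gives examples, and Section 5 closes with some remarks. The technical lemmas are proved in the appendices.

## 2 Classification of Long-Time Behavior

Write $Z=(S,X,\alpha)$, $z=(s,x,i)$, $Y=\ln X$, and $E=[0,\infty)\times(0,\infty)\times\mathcal M$. The generator of $Z$ is $\mathcal L$. Positive constants $c,C$ may change from line to line. The following is the standing assumption of [14], and it is in force throughout.

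**Assumption 2.1.**

- $W_1,W_2$ are standard Brownian motions, $\alpha$ is irreducible, and the three processes are independent.
- $S_0,\theta,k(i),\sigma_1(i),\sigma_2(i)$ are positive.
- $f_0,f_1,f_2$ are locally Lipschitz, $f_0(0,i)=f_1(0,x,i)=0$, and $f_0(s,i)\to\infty$ as $s\to\infty$.
- For some $\kappa_0>1$, $0\le f_2\le\kappa_0(f_0\wedge f_1)$ and $f_1\le\kappa_0(1+s)$.
- $D(s,x,i):=f_2(s,x,i)-f_2(s,0,i)\to0$ as $x\to0$, uniformly in $(s,i)$.

By [14, Theorem 2.1], (1.1) has a unique global solution, which is a Markov–Feller process. Moreover, $S(t)>0$ for $t>0$, and $X$ stays positive if $x>0$. Setting $x=0$ gives the boundary process $(\hat S,\alpha)$, with generator $\mathcal L_0$. It has a unique invariant probability measure $\pi$ [14, Section 2].

Since $\mathbb E\int_0^Tf_0(\hat S,\alpha)dt\le S_0T+\theta s$, we have $\pi(f_0)\le S_0$. We may therefore define

$$
g(s,i)=f_2(s,0,i)-k(i)-\tfrac12\sigma_2^2(i),\qquad \lambda=\pi(g).
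$$

Let $\omega(x)$ and $\omega_+(x)$ be the suprema of $|D|$ and $D^+$ over $[0,\infty)\times[0,x]\times\mathcal M$. Fix $x_0\in(0,1]$ with $\omega(x_0)\le1$. The following conditions are used only where stated.

- **(D$_+$)** $\int_0^{x_0}\omega_+(x)\,dx/x<\infty$.
- **(D)** $\int_0^{x_0}\omega(x)\,dx/x<\infty$.
- **(L)** $\liminf_{s\to\infty}f_0(s,i)/s>0$ for all $i$.

**Theorem 2.1.** *The following statements hold for every initial value $z\in E$.*

*(i) If $\lambda<0$, then $t^{-1}\ln X(t)\to\lambda$ almost surely.*

*(ii) If $\lambda=0$ and (D$_+$) holds, then $Z$ has no invariant probability measure on $E$, and $X(t)\to0$ in probability.*

*(iii) If $\lambda=0$, (D) holds, and $g\in L^r(\pi)$ for some $r>1$, then $Z$ is null Harris recurrent. In particular, $\liminf X(t)=0$ and $\limsup X(t)=\infty$ almost surely.*

*(iv) If $\lambda>0$, then $Z$ has a unique invariant probability measure $\mu^*$ on $E$, and*

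$$
\|P(t,z,\cdot)-\mu^*\|_{TV}\le C(1+s+x+x^{-1})e^{-ct}.
$$

*In cases (i) and (ii), the law of $(S(t),\alpha(t))$ converges weakly to $\pi$, and $\mathbb E_zX^p(t)\to0$ for $0<p<1$. If (L) also holds, then $\mathbb E_zX(t)\to0$ and $\mathbb E_zS(t)\to\int s\,d\pi$.*

**Remark 2.1.** If $f_2$ is nonincreasing in $x$, then $\omega_+=0$. Thus the critical case of [14] is contained in (ii), with ordinary limits in place of Cesàro limits. The limit $\int s\,d\pi$ equals $S_0$ when $f_0(s,i)=s$. By Lemma 2.1 below, the moment condition in (iii) holds under (L), and also whenever $f_2(s,0,i)=O(s^\gamma)$ with $\gamma<1$.

We now introduce the embedded chain. Let $H_u=\inf\{t\ge0:Y(t)\ge u\}$ and

$$
\tau=\inf\{t\ge1:S(t)=1,\ \alpha(t)=1,\ X(t)\le1\}.
$$

Let $0=\tau_0<\tau_1=\tau<\tau_2<\cdots$ be the iterates of $\tau$. For $y\le0$, write $\mathbb P_y$ for the law started from $(1,e^y,1)$. Under $\mathbb P_y$, $Y_n=Y(\tau_n)$ is a Markov chain on $(-\infty,0]$. Its kernel is denoted by $\Pi$.

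Put $a=1+\max_i(k(i)+\sigma_2^2(i)/2)$ and

$$
R=a\tau+2\sup_{t\le\tau}\Big|\int_0^t\sigma_2(\alpha)dW_2\Big|.
$$

Because $f_2\ge0$,

$$
\tau\le R,\qquad Y(u)-Y(t)\ge-R\quad(0\le t\le u\le\tau).\tag{2.1}
$$

The next three lemmas are proved in Appendix A.

**Lemma 2.1.** *Let $U_p=(1+\kappa_0s+x)^p$ with $0<p<1$. For all $z$, including those with $x=0$,*

$$
\mathcal LU_p\le C-cU_p,\qquad \mathbb E_ze^{cR}+\mathbb E_z\int_0^\tau U_p(Z)dt\le CU_p(z),
$$

*and $\mathbb P_z\{\sup_{t\le\tau}U_p(Z(t))\ge u\}\le CU_p(z)/u$. Under (L), the same statements hold for some $p>1$.*

**Lemma 2.2.** *(a) If $s,x>0$, the law of $(\ln S,\ln X,\alpha)$ on a bounded time interval is equivalent to the law obtained by deleting the drifts. The chain $Z(n)$ on $E$ is Lebesgue-irreducible and aperiodic, and compact sets are small. The corresponding statements hold for the boundary process.*

*(b) The map $y\mapsto\Pi(y,\cdot)$ is continuous in total variation, and $\Pi(y,B)>0$ for every $B\subset(-\infty,0]$ of positive Lebesgue measure. If $Y_n$ almost surely visits a fixed compact set infinitely often, from every starting point, then $Y_n$ and $Z$ are Harris recurrent.*

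Start the boundary process at $(1,1)$, and let $\hat\tau,\hat R$ be its versions of $\tau,R$. Define

$$
A(t)=\int_0^tg(\hat S,\alpha)du+\int_0^t\sigma_2(\alpha)dW_2,
$$

$$
\xi=A(\hat\tau),\qquad m=\mathbb E\hat\tau,\qquad \Lambda=\hat\tau+\sup_{t\le\hat\tau}|A(t)|.
$$

The boundary cycles are i.i.d., and $\mathbb E\int_0^{\hat\tau}f(\hat S,\alpha)dt=m\pi(f)$. Hence $\mathbb E\xi=m\lambda$ and $A(t)/t\to\lambda$ almost surely. Given $(\hat S,\alpha)$, the variable $\xi$ is a nondegenerate Gaussian, so it has a positive density. The bound (2.1) also holds for $(A,\hat\tau,\hat R)$.

Finally, $\int_0^{\hat\tau}|g|dt\le\hat\tau^{1-1/r}(\int_0^{\hat\tau}|g|^rdt)^{1/r}$, and $\hat R$ has all moments. Therefore

$$
g\in L^r(\pi)\quad\Longrightarrow\quad \mathbb E\Lambda^{r'}<\infty\ \text{ for }1\le r'<r.\tag{2.2}
$$

**Lemma 2.3.** *Let $j\in\{0,1\}$. Let $\zeta\le\infty$ be a stopping time such that, under $\mathbb P_y$, $X\le x_0$ on $[0,\zeta]$ and*

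$$
\mathcal E:=\int_0^\zeta\big(X^2+jD^2(Z)\big)dt\le K
$$

*for a constant $K$. Then there are a probability $\mathbb Q\sim\mathbb P_y$ and a triple $(\hat S,\alpha,A)$, having the above boundary law under $\mathbb Q$, such that*

$$
S(t)=\hat S(t),\qquad Y(t)=y+A(t)+(1-j)\int_0^tD(Z)du\qquad(t\le\zeta).
$$

*For every event $B$,*

$$
\mathbb Q(B)^2\le e^{CK}\mathbb P_y(B),\qquad|\mathbb P_y(B)-\mathbb Q(B)|^2\le C\,\mathbb E^{\mathbb Q}\mathcal E.
$$

In this lemma, $\tau=\hat\tau$ on the event $\{\hat\tau\le\zeta\}$.

### Proof for the case $\lambda=0$: part (ii)

**Step 1: a convex test function.** Let $c_0=\mathbb P\{\xi\ge1\}>0$ and

$$
\eta(u)=(1+u)^{-3/2}+\frac{12m}{c_0}\,\omega_+\big(e^{-(u\vee u_0)/2}\big).
$$

By (D$_+$) and the monotonicity of $\omega_+$, we can take $u_0$ so large that $\int_0^\infty\eta\le3$. Set $V(u)=\int_0^{u^+}(u-v)\eta(v)dv$. This function is convex, nondecreasing, and $3$-Lipschitz. Since $\eta$ is nonincreasing and $\mathbb E\xi=0$, Taylor's formula gives, for $L\ge1$,

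$$
\begin{aligned}
\mathbb EV(L-\xi)-V(L)&\ge\tfrac12\eta(L)\,\mathbb E(\xi^+\wedge L)^2\\
&\ge\eta(L)\Big(\frac{c_0}4+\frac{L^2}{64}\mathbb P\{\xi\ge L/4\}\Big).
\end{aligned}\tag{2.3}
$$

**Step 2: comparison over one cycle.** Let $\Gamma_n=|Y_n|\mathbf 1_{\{\tau_n<H_0\}}$. Take $y=-L$ with $L$ large, and put $b=L^{1/4}$. Apply Lemma 2.3 with $j=0$ and $\zeta=H_{-b}\wedge L$. The two measures differ by at most $C\sqrt Le^{-b}$ in total variation. We claim that on $\{\hat R\le b\}$,

$$
\Gamma_1\wedge2L\ge(L-\xi)^+-\hat\tau\,\omega_+(e^{-L/2})-3b\,\mathbf 1_{\{\xi\ge L/4\}}.\tag{2.4}
$$

On this event, $\hat\tau\le b$, $L-\xi\le2L$, and $Y(t)\le-L+\xi+2b$ for $t\le\hat\tau\wedge\zeta$. There are three cases.

- If $\xi<L/4$, then $Y<-L/2$ throughout $[0,\hat\tau]$. Hence $\tau=\hat\tau<H_0$ and $Y_1\le-L+\xi+\hat\tau\omega_+(e^{-L/2})$.
- If $\xi\ge L/4$ and $H_{-b}>\hat\tau$, then $\tau=\hat\tau<H_0$ and $Y_1\le-L+\xi+b$.
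- If $\xi\ge L/4$ and $H_{-b}\le\hat\tau$, then $L-\xi\le3b$, so the right side of (2.4) is nonpositive.

This proves (2.4). Now $V(L-\xi)\le3(L+\hat R)$, $\hat R$ has an exponential tail, and $V(\Gamma_1\wedge2L)\le6L$. It follows that

$$
\mathbb E_yV(\Gamma_1)\ge\mathbb EV(L-\xi)-3m\,\omega_+(e^{-L/2})-9b\,\mathbb P\{\xi\ge L/4\}-Ce^{-cb}.
$$

For large $L$, the term $c_0\eta(L)/4$ in (2.3) absorbs the first and third errors. The other term absorbs the second error, because $L^2\eta(L)\ge c\sqrt L$. Thus $\mathbb E_{-L}V(\Gamma_1)\ge V(L)$ for all $L$ above some $L_1$.

**Step 3: infinite mean hitting times.** Let $L>L_1$ and $\iota=\min\{n:\Gamma_n\le L_1\}$. Then $V(\Gamma_{n\wedge\iota})$ is a nonnegative submartingale. By (2.1) and Lemma 2.1, the positive parts of its increments have bounded conditional means.

If $\mathbb E_{-L}\iota$ were finite, the submartingale would have an integrable supremum. Optional stopping would then give $V(L)\le V(L_1)$, which is false. Since $H_0\ge\iota-1$, we get $\mathbb E_{-L}H_0=\infty$.

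From any state with $s>0$ and $0<x<1$, the event $\{\tau<H_0,\ Y(\tau)<-L_1\}$ has positive probability by Lemma 2.2(a). Hence $\mathbb E_zH_0=\infty$ for all such states.

**Step 4: conclusion.** By Step 3, the mean return time of $Z(n)$ to $\{x\ge1\}$ is infinite from every point of that set. An invariant probability measure on $E$ would charge this set and contradict Kac's formula. So neither $Z(n)$ nor $Z$ has one.

For an irreducible chain without an invariant probability measure, the $n$-step probabilities of a petite set tend to zero [13, Theorem 18.2.2]. Thus $P(n,z,B)\to0$ for compact $B\subset E$.

By the Feller property, there is a compact $B'\subset E$ with $P(u,z',B')\ge1/2$ for $z'\in B$ and $u\le1$. Then $P(t,z,B)\le2P(\lceil t\rceil,z,B')\to0$. Lemma 2.1 gives $\sup_t\mathbb E_zU_{1/2}(Z(t))<\infty$, and so $X(t)\to0$ in probability. ∎

### Proof for the case $\lambda=0$: part (iii)

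We show that the chain halves its distance to the origin, with failure probabilities that are summable over dyadic scales.

Take $y=-L$ with $L$ large, and put $b=L/4$. Apply Lemma 2.3 with $j=1$, stopping at $H_{-b}$ or when $\int_0^t(X^2+D^2)du$ reaches $1$, whichever comes first. Then $Y=-L+A$ up to $\zeta$.

Let $\hat H=\inf\{t:A(t)=3L/4\}$. It is finite, since $A(\hat\tau_n)$ is a nondegenerate centered random walk. Define $\Phi(u)=e^{-2u}+\omega(e^{-u})^2$ for $u\ge b$ and $\Phi(u)=0$ otherwise, and let

$$
J=\int_0^{\hat H}\Phi(L-A(t))dt.
$$

Then $\mathcal E\le J$, and $\zeta=\hat H=H_{-b}$ on $\{J<1\}$.

**Step 1: the cost of the comparison.** Let $G(I)=\sum_n\mathbb Q\{A(\hat\tau_n)\in I,\ \hat\tau_n<\hat H\}$. Let $\mathcal U_+$ and $\mathcal U_-$ be the renewal measures of the ascending and descending ladder heights of the walk. Splitting the walk at its maximum and using duality [8, Chapter XII], we obtain

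$$
G(I)\le\int_{[0,L)}\mathcal U_+(dv)\,\mathcal U_-(I-v)\le CL\tag{2.5}
$$

for every interval $I$ of length one. The last bound holds because renewal measures are uniformly bounded on such intervals. Summing over cycles and applying Fubini's theorem,

$$
\mathbb E^{\mathbb Q}J\le\mathbb E\int_0^{\hat\tau}\!\!\int\Phi(L-v-A(t))\,G(dv)\,dt\le CL\sum_{l\ge0}\Phi(b+l).
$$

For large $l$, put $a_l=2^l\big(e^{-2^l}+\omega(e^{-2^l})\big)$. Condition (D) gives $\sum a_l<\infty$. For $2^{n+2}\le L<2^{n+3}$ we therefore have

$$
(\mathbb E^{\mathbb Q}J)^{1/2}\le C\sum_{l\ge n}2^{(n-l)/2}a_l=:\gamma_n,\qquad\sum_n\gamma_n<\infty.\tag{2.6}
$$

**Step 2: the substrate at the passage time.** Fix $c_1>0$. A cycle that begins with $A=v$ can contain $\hat H$ only if its value of $\Lambda$ is at least $3L/4-v$. By (2.5), (2.2), Hölder's inequality, and Lemma 2.1,

$$
\mathbb Q\{\hat S(\hat H)>e^{c_1L}\}\le CL\,\mathbb E\Big[1+\Lambda;\ \sup_{t\le\hat\tau}\hat S(t)>e^{c_1L}\Big]\le Ce^{-cL}.
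$$

Together with (2.6), Markov's inequality, and Lemma 2.3, this yields

$$
\mathbb P_{-L}\{H_{-b}<\infty,\ S(H_{-b})\le e^{c_1L}\}\ge1-C\gamma_n-Ce^{-cL}.
$$

**Step 3: iteration.** Restart the process at $H_{-b}$. The first $\tau_l\ge H_{-b}$ occurs no later than the end of the first cycle of the restarted process. On the event in Step 2, the variable $R$ of that cycle exceeds $L/4$ with conditional probability at most $Ce^{c_1L/2-cL/4}$, where $c$ is the constant of Lemma 2.1 for $p=1/2$. Choose $c_1=c/4$. Then (2.1) gives

$$
\mathbb P_{-L}\{|Y_l|\le L/2\text{ for some }l\}\ge1-C\gamma_n-Ce^{-c2^n}.
$$

Each halving lowers the dyadic index $n$. By the strong Markov property and (2.6), there is an $L_2$ such that $[-L_2,0]$ is reached with probability at least $1/2$ from every $y\le0$. By Lévy's zero-one law, it is visited infinitely often almost surely. Lemma 2.2(b) gives Harris recurrence, and part (ii) gives nullity. ∎

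### Proof for the case $\lambda>0$

We use the idea of average Lyapunov functions [4, 11]. The Itô correction of $\ln(1+s)$ supplies the required drift at infinity, whatever the growth of $f_0$.

**Step 1: a corrector.** Since $f_0\ge0$, we have $\limsup_{s\to\infty}\mathcal L_0\ln(1+s)\le-\min_i\sigma_1^2(i)/2$. Hence, for $K$ large,

$$
h:=-g+K\mathcal L_0\ln(1+s)\le-\lambda\quad\text{for all large }s.
$$

Both $\ln(1+s)$ and $\mathcal L_0\ln(1+s)$ are $\pi$-integrable, and the associated martingale has a bounded integrand. Stationarity therefore gives $\pi(h)=-\lambda$. Using a cutoff, choose a continuous $\bar h\ge h$ that equals $-\lambda$ for large $s$ and satisfies $\pi(\bar h)<-\lambda/2$.

We claim that $\bar h+\mathcal L_0\psi<-\lambda/2$ for some $\psi\in C_c^\infty([0,\infty)\times\mathcal M)$. Otherwise, Hahn–Banach separation gives a probability measure $\varpi$ on the one-point compactification, with $\varpi(\bar h)\ge-\lambda/2$ and $\varpi(\mathcal L_0\psi)=0$ for all such $\psi$.

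For a well-posed martingale problem, a probability measure annihilating all $\mathcal L_0\psi$ is invariant (Echeverría's theorem [7, Theorem 4.9.17]). Thus $\varpi$ is a convex combination of $\pi$ and the point mass at infinity. This contradicts $\varpi(\bar h)\ge-\lambda/2$.

**Step 2: a Lyapunov function.** Let $\Psi=-\ln x+K\ln(1+s)+\psi(s,i)$. Then

$$
\mathcal L\Psi=h+\mathcal L_0\psi-D-xf_1\partial_s\Psi\le-\lambda/2+\omega(x)+Cx.
$$

This is at most $-\lambda/4$ for $x\le x_1$, if $x_1$ is small. Since $f_0,f_1,f_2\ge0$, we also have $\mathcal L\Psi\le C+Cx\mathbf 1_{\{s\le s_1\}}$ on all of $E$, where $s_1$ bounds the support of $\psi$.

The functions $s\partial_s\Psi$ and $x\partial_x\Psi$ are bounded, as are the jumps of $\Psi$ in $i$. So $V=e^{\rho\Psi}$ satisfies $\mathcal LV\le\rho V(\mathcal L\Psi+C\rho)$ for $\rho\le1$. For small $\rho$, we obtain $\mathcal LV\le-cV$ on $\{x\le x_1\}$, and

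$$
\mathcal LV+V\le C\big((1+s)^{K\rho}+x^{1-\rho}\big)\quad\text{on }\{x>x_1\}.
$$

Choose $p$ with $\max(K\rho,1-\rho)<p<1$. Lemma 2.1 gives

$$
\mathcal L(V+U_p)\le C-c(V+U_p).
$$

The sublevel sets of $V+U_p$ are compact in $E$, hence small. By the geometric ergodic theorem [13, Theorem 16.0.1], the total variation distance at time $n$ is at most $C(V+U_p)(z)e^{-cn}$. By uniqueness, the invariant law of $Z(n)$ is invariant for $Z$, and the distance to it is nonincreasing in $t$. Finally, $V+U_p\le C(1+s+x+x^{-1})$ for small $\rho$. ∎

### Proof for the case $\lambda<0$ and of the final assertions

Choose $x_2\le x_0$ with $\omega(x_2)\le|\lambda|/2$. Choose $K$ so that the event

$$
B=\{A(t)\le K-3|\lambda|t/4\text{ for all }t,\ \ A(t)/t\to\lambda\}
$$

has probability at least $1/2$.

For $y\le\ln(x_2/2)-K$, apply Lemma 2.3 with $j=0$, stopping at $H_{\ln x_2}$ or when $\int_0^tX^2du$ reaches $1/|\lambda|$. On $B$ we have $X(t)\le\frac12x_2e^{-|\lambda|t/4}$ for $t\le\zeta$. Thus $\zeta=\infty$, $D(Z(t))\to0$, and $Y(t)/t\to\lambda$. Consequently,

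$$
\mathbb P_y\{Y(t)/t\to\lambda\}\ge\tfrac14e^{-C/|\lambda|}.
$$

By Lemma 2.2(b), a positive lower bound then holds uniformly over all $y\le0$. Lévy's zero-one law along the times $\tau_n$ proves (i).

In cases (i) and (ii), $X(t)\to0$ in probability and $\sup_t\mathbb E_zU_p(Z(t))<\infty$. By Lemmas 2.1 and 2.2, the boundary process is $U_p$-uniformly ergodic. For bounded continuous $f(s,i)$ and fixed $u$, the Markov and Feller properties give

$$
\limsup_{t\to\infty}\big|\mathbb E_zf(S(t+u),\alpha(t+u))-\pi(f)\big|\le Ce^{-cu}\sup_t\mathbb E_zU_p(Z(t)).
$$

Letting $u\to\infty$ proves weak convergence. The moment statements follow from uniform integrability, by Lemma 2.1. ∎

## 3 Exact Asymptotics at and near the Threshold

In this section, $\lambda=0$, (D) holds, and $g\in L^r(\pi)$ for some $r>2$. The last condition is automatic if $f_2(s,0,i)=O(s^\gamma)$ with $\gamma<1/2$. Put

$$
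\sigma^2=\mathbb E\xi^2/m\in(0,\infty).
$$

This is the asymptotic variance of $A(t)$, so it depends only on the boundary dynamics. Let $B$ be a standard Brownian motion, and let $B^*(t)=\max_{u\le t}B(u)$.

**Theorem 3.1.** *The infinite invariant measure $\mu$ of $Z$ can be normalized so that the following holds. For every $z\in E$ and every locally bounded $h\in L^1(\mu)$, as $T\to\infty$,*

$$
\frac1{\sigma\sqrt T}\Big(\ln X(Tt),\ \int_0^{Tt}h(Z(u))du\Big)_{t\ge0}\Longrightarrow\big(B(t)-B^*(t),\ \mu(h)B^*(t)\big)_{t\ge0}
$$

*in $C([0,\infty),\mathbb R^2)$. In particular, $\ln X(T)/\sqrt T\Rightarrow-\sigma|B(1)|$.*

**Theorem 3.2.** *Suppose also that (L) holds and $f_2(\cdot,0,\cdot)$ is bounded. Then $0<\int x\,d\mu<\infty$. For every measurable $h$ with $|h|\le Cx$, the following hold.*

*(i) For every $z\in E$,*

$$
\lim_{T\to\infty}\frac1{\sqrt T}\,\mathbb E_z\int_0^Th(Z(t))dt=\sigma\,\mathbb E|B(1)|\;\mu(h).
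$$

*(ii) Replace every $k(i)$ by $k(i)-\delta$, so that the threshold parameter becomes $\delta>0$. Let $\mu^*_\delta$ be the resulting invariant probability measure. Then*

$$
\lim_{\delta\downarrow0}\mu_\delta^*(h)/\delta=\mu(h).
$$

Write $\Delta=Y_1-Y_0$ and $d(y)=\mathbb E_y\Delta$. Fix $r'\in(2,r)$. Choose a positive, continuous, nonincreasing, integrable function $\varepsilon$ on $[0,\infty)$ such that

$$
\omega(e^{-L/2})+L^{-r'/2}=o(\varepsilon(L)).
$$

This is possible because the left side is nonincreasing and integrable at infinity. Let $\nu$ be an invariant measure of the Harris recurrent chain $Y_n$. The next two lemmas are proved in Appendix B.

**Lemma 3.1.** *As $y=-L\to-\infty$,*

$$
|d(y)|+\mathbb E_y[\tau;H_{-L/2}\le\tau]=o(\varepsilon(L)).
$$

*Moreover, $\Delta\Rightarrow\xi$, $\mathbb E_y\Delta^2\to\mathbb E\xi^2$, and $\mathbb E_y\tau\to m$. The laws of $\Delta^2$ under $\mathbb P_y$, $y\le0$, are uniformly integrable.*

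**Lemma 3.2.** *There are an interval $\mathcal K=[-L_0,0]$ and a function $F$ with $0\le F(y)\le C|y|$ such that*

$$
\Pi F(y)-F(y)\le-\varepsilon(|y|)+C\mathbf 1_{\mathcal K}(y).\tag{3.1}
$$

*Consequently $\int\varepsilon(|y|)\nu(dy)\le C\nu(\mathcal K)<\infty$. In addition, $d\in L^1(\nu)$ and $\nu(d)<0$.*

Normalize $\nu$ by $\nu(d)=-1$, and define

$$
\mu(h)=\int\nu(dy)\,\mathbb E_y\int_0^\tau h(Z(t))dt.\tag{3.2}
$$

The two lemmas show that $\mu\{x\ge u\}<\infty$ for every $u>0$. For $0\le h\in L^1(\mu)$ and $t\le1\le\tau$, the identity $\nu\Pi=\nu$ gives

$$
\mu(P_th)=\mu(h)+\mathbb E_\nu\int_\tau^{\tau+t}h(Z)du-\mathbb E_\nu\int_0^th(Z)du=\mu(h).
$$

Thus $\mu$ is the invariant measure of $Z$, which is unique up to a factor by Harris recurrence [1]. It is infinite by Theorem 2.1(ii). Since $\sup_y\mathbb E_y\tau<\infty$, $\nu$ is infinite as well.

### Proof of Theorem 3.1

The first cycle is negligible, so we may work under $\mathbb P_y$. We use the ratio ergodic theorem [13, Theorem 17.3.2]: for a Harris chain, the ratio of the partial sums of two integrable functions converges almost surely to the ratio of their integrals, if the latter is defined.

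Since $\nu$ is infinite and finite on compact sets, the fraction of steps spent in any compact set tends to zero. Therefore $n^{-1}\sum_{l<n}f(Y_l)\to f(-\infty)$ almost surely, for bounded $f$ with a limit at $-\infty$.

Consider the martingale $M_n=Y_n-Y_0-\sum_{l<n}d(Y_l)$. By Lemma 3.1, $\langle M\rangle_n/n\to\mathbb E\xi^2$ and the Lindeberg condition holds. The martingale invariance principle gives

$$
M_{\lfloor nt\rfloor}/\sqrt n\Rightarrow(\mathbb E\xi^2)^{1/2}B(t).
$$

Likewise, the martingale strong law gives $\tau_n/n\to m$.

Let $N_n=\sum_{l<n}\mathbf 1_{\mathcal K}(Y_l)$ and $\ell_n=N_n/\nu(\mathcal K)$. Since $\nu(d)=-1$, the ratio theorem gives

$$
e_n:=\max_{l\le n}|Y_l-M_l+\ell_l|=o(\ell_n)\quad\text{a.s.}
$$

Because $Y_l\le0$, we have $\max_{l\le n}M_l\le\ell_n+e_n$. Evaluating at the last visit to $\mathcal K$ before $n$ gives $\ell_n\le\max_{l\le n}M_l+e_n+C$. It follows that $\ell_n/\sqrt n$ is tight, that $e_n/\sqrt n\to0$ in probability, and that

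$$
n^{-1/2}\big(Y_{\lfloor nt\rfloor},\ell_{\lfloor nt\rfloor}\big)\Longrightarrow(\mathbb E\xi^2)^{1/2}(B-B^*,B^*).\tag{3.3}
$$

Let $R_l$ be the value of $R$ on the cycle $[\tau_l,\tau_{l+1}]$. On that cycle, $Y_l-R_l\le Y(t)\le Y_{l+1}+R_l$ by (2.1). By Lemma 2.1, $\max_{l\le n}R_l=O(\ln n)$ almost surely.

The successive cycles, viewed as paths, also form a Harris chain. The ratio theorem for this chain gives $\int_0^{\tau_n}h(Z)dt/\ell_n\to\mu(h)$. We interpolate between the times $\tau_n$ by monotonicity, separately for $h^+$ and $h^-$. The theorem now follows from (3.3) and $\tau_n/n\to m$. ∎

### Proof of Theorem 3.2

Take $p>1$ as in Lemma 2.1, and fix $q\in(1,p)$. Since $g$ is bounded, $\Lambda\le C\hat R$. By (B.2), $\mathbb E_{-L}[\tau;H_{-L/2}\le\tau]\le Ce^{-cL}$. Splitting according to the event $\{H_{-L/2}\le\tau\}$ and using Hölder's inequality,

$$
\begin{aligned}
\mathbb E_{-L}\int_0^\tau(X+X^q)dt
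&\le Ce^{-L/2}+2\Big(\mathbb E_{-L}\int_0^\tau U_p\,dt\Big)^{q/p}\big(Ce^{-cL}\big)^{1-q/p}\\
&\le Ce^{-cL}.
\end{aligned}\tag{3.4}
$$

Lemma 3.2 and (3.2) now give $0<\int x\,d\mu<\infty$.

**Part (i).** By Theorem 3.1, it suffices to show that $T^{-1/2}\int_0^TX\,dt$, $T\ge1$, is uniformly integrable.

By (3.3), $\mathbb P_y\{N_n\le\sqrt n\}$ has a positive limit that does not depend on $y$. So there are $c$, $n_0$, and a set of $y$ of positive Lebesgue measure on which this probability is at least $c$ for all $n\ge n_0$. Lemma 2.2(b) yields

$$
\inf_{y\in\mathcal K}\mathbb P_y\{N_n\le1+\sqrt n\}\ge c'>0\qquad(n\ge n_0).
$$

Restarting at successive visits to $\mathcal K$ gives a geometric tail for $N_n/(2+\sqrt n)$. Hence $\sup_y\mathbb E_yN_n\le C\sqrt n$.

Now sum (3.1), and use (3.4) and $\tau_n\ge n$. The first cycle is controlled by Lemma 2.1 and the bound $|Y(\tau)|\le|\ln x|+R$. We obtain

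$$
\mathbb E_z\int_0^T(X+X^q)dt\le C\big(\sqrt T+|\ln x|+U_p(z)\big),\qquad z\in E,\ T\ge1.\tag{3.5}
$$

Fix $v\ge1$. By the Markov property and (3.5),

$$
\mathbb E_z\Big(\int_0^T(X\wedge v)dt\Big)^2\le C\,\mathbb E_z\int_0^T(X\wedge v)\big(\sqrt T+|\ln X|+U_p(Z)\big)dt\le C_{v,z}T.
$$

Here we used $(x\wedge v)|\ln x|\le C_vU_p$ and $\sup_t\mathbb E_zU_p(Z(t))<\infty$. Also, (3.5) gives $\mathbb E_z\int_0^T(X-v)^+dt\le C_zv^{1-q}\sqrt T$. These two bounds prove uniform integrability.

**Part (ii).** Mark the objects of the perturbed system by $\delta$, and let $\delta$ be small. The proof of Lemma 2.1 is uniform in $\delta$, because solutions depend continuously on $(z,\delta)$. In the proof of Lemma 3.1, the only change is that $A(t)$ becomes $A(t)+\delta t$. Thus, uniformly in $\delta$,

$$
d_\delta(y)-\delta m=o(\varepsilon(|y|)),\qquad\mathbb E^\delta_y\tau\to m\qquad(y\to-\infty).\tag{3.6}
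$$

The bounds (3.1) and (3.4) are also uniform. For (3.1), the additional drift $\delta m$ has the favorable sign.

By (3.6) and Foster's criterion with the function $|y|$, the kernel $\Pi_\delta$ has a finite invariant measure $\nu_\delta$. Normalize it by $\nu_\delta(\mathcal K)=\nu(\mathcal K)$. Then

$$
\sup_\delta\int\varepsilon(|y|)\nu_\delta(dy)<\infty.\tag{3.7}
$$

We next show that $\nu_\delta\to\nu$ in total variation on each interval $I=[-u,0]\supset\mathcal K$. By Girsanov's theorem on bounded time intervals and the uniform tail bound for $\tau$, the law of one cycle converges in total variation as $\delta\to0$, uniformly in $y$.

For $\delta=0$, the probability of no return to $I$ within $n$ steps is continuous in $y$ and decreases to zero. By Dini's theorem, it does so uniformly on $I$. Hence the kernels of the chains watched on $I$ converge uniformly in total variation.

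By Lemma 2.2(b) and compactness, $(\Pi(y,\cdot)\wedge\Pi(y',\cdot))(I)$ is bounded below for $y,y'\in I$. The limiting watched kernel is therefore a strict contraction in total variation. So the invariant laws of the watched chains converge. These laws are the normalized restrictions of $\nu_\delta$ to $I$, which proves the assertion.

The increment $\Delta$ is integrable in stationarity, so $\nu_\delta(d_\delta)=0$. Also $d_\delta\to d$ uniformly on compact sets. Using (3.6) and (3.7) to control the tails,

$$
\delta m\,\nu_\delta(1)=-\nu_\delta(d_\delta-\delta m)\longrightarrow-\nu(d)=1.
$$

Define $\mu_\delta$ from $\nu_\delta$ and the perturbed process by (3.2). The total mass of $\nu_\delta$ diverges while its mass on compact sets stays bounded, so (3.6) gives $\delta\mu_\delta(1)\to1$.

The variables $\int_0^\tau X\,dt$ have uniformly bounded $q$th moments, by Hölder's inequality and Lemma 2.1. The convergence of the cycle laws, together with (3.4) and (3.7), therefore gives $\mu_\delta(h)\to\mu(h)$. Since $\mu_\delta^*=\mu_\delta/\mu_\delta(1)$, part (ii) follows. ∎

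## 4 Examples

**Example 4.1 (substrate inhibition).** Let $f_0(s,i)=s$, and take the Haldane response

$$
f_1(s,x,i)=\frac{a_is}{b_i+s+c_is^2},\qquad f_2=\chi_if_1,
$$

with positive constants. Then $\omega=0$, (L) holds, and $f_2$ is bounded, so all our results apply. Here $f_2$ is not monotone and vanishes at infinity. Thus [14, Theorem 2.2] gives no conclusion for $\lambda=0$ and no rate for $\lambda>0$.

Our results also apply when $c_i=0$, which is the Monod wastewater model of [14]. At its wash-out threshold, $T^{-1}\mathbb E_z\int_0^TX\,dt$ is asymptotic to a positive multiple of $T^{-1/2}$, although $\limsup X(t)=\infty$ almost surely.

**Example 4.2 (the Dini condition cannot be omitted).** Condition (D) holds if $\omega(x)=O(|\ln x|^{-\beta})$ with $\beta>1$. For each $\beta\in(0,1)$, we construct a system with this modulus that has $\lambda=0$ and an invariant probability measure on $E$.

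Take one regime, with $S_0=\theta=\sigma_1=\sigma_2=1$, $k=2$, and $f_0(s)=s$. The density of $\pi$ is proportional to $s^{-4}e^{-2/s}$. Let $f_1=Ks/(1+s)$, with $K$ chosen so that $\pi(f_1)=5/2$. Fix $\gamma>0$ with $\beta+3\gamma<1$, and put $w(x)=1+\ln^+(1/x)$. Define $f_2(s,0)=f_1(s)$ and

$$
f_2(s,x)=f_1(s)+w(x)^{-\beta}\Big[\big(s\,w(x)^{-\gamma}-1\big)^+\wedge1\Big],\qquad x>0.
$$

The added term is at most $1$ and vanishes for $s\le1$. On bounded sets of $s$, it vanishes for small $x$. So Assumption 2.1 holds, $\lambda=0$, and $\omega(x)=w(x)^{-\beta}$.

The comparison in the proof of Lemma 3.1 does not use (D). On the event in (B.1), we have $w(X)\le2L$ throughout the cycle. Since $\Lambda$ has an exponential tail, for large $L$,

$$
d(-L)\ge m(2L)^{-\beta}\,\pi\{s\ge2(2L)^\gamma\}-Ce^{-cL}\ge cL^{-\beta-3\gamma}.
$$

Also $|\Delta|\le CR$, because $f_2$ is bounded. Therefore

$$
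\mathbb E_{-L}Y_1^2-L^2=-2L\,d(-L)+O(1)\le-1
$$

for large $L$. By Foster's criterion, $Y_n$ is positive recurrent. Formula (3.2) then defines a finite invariant measure on $E$.

## 5 Concluding Remarks

Under the hypotheses of Theorem 2.1(iii), the three signs of $\lambda$ correspond to transience, null recurrence, and exponential ergodicity. At the threshold, wash-out therefore holds in probability, while almost every path has arbitrarily late and arbitrarily large outbreaks.

We have not determined the scaling limit when $\xi$ has infinite variance, which can happen for a linear growth rate and strong substrate noise. The borderline modulus $\omega(x)\asymp|\ln x|^{-1}$ is also not covered. The proofs use both $\sigma_1>0$ and $\sigma_2>0$, so degenerate noise would need a different comparison.

## Appendix A. Proofs of the Lemmas in Section 2

**Proof of Lemma 2.2(a).** Given $\alpha$, the process $(\ln S,\ln X)$ is nonexplosive in $\mathbb R^2$. It has locally bounded drift and diffusion matrix $\mathrm{diag}(\sigma_1^2(\alpha),\sigma_2^2(\alpha))$. Girsanov's theorem and localization give the equivalence of laws.

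Thus $P(t,z,\cdot)$ is equivalent to Lebesgue measure times counting measure for $t>0$. By the Markov property, this also holds when $s=0$. Irreducibility and aperiodicity follow. For such a Feller chain, compact sets are small [13, Proposition 6.2.8 and Theorem 5.5.7]. The boundary process is treated in the same way. ∎

**Proof of Lemma 2.1.** Let $N=1+\kappa_0s+x$. Then $\mathcal LN\le\kappa_0(S_0-f_0)/\theta-kx\le C$, and

$$
\mathcal LN^p=pN^{p-1}\mathcal LN+\tfrac12p(p-1)N^{p-2}\big(\kappa_0^2\sigma_1^2s^2+\sigma_2^2x^2\big).
$$

The last bracket lies between $c(N-1)^2$ and $CN^2$. This proves the drift inequality for $p<1$. Under (L), $\mathcal LN\le C-cN$, which proves it for $p$ slightly above $1$.

Let $O$ be the event that $\alpha=1$ and $X<1$ on $[1,2]$, and $S(1)<1<S(2)$. On $O$ we have $\tau\le2$. The function $z\mapsto\mathbb P_z(O)$ is positive by Lemma 2.2(a). It is lower semicontinuous by continuous dependence on initial data. It is therefore bounded below on each sublevel set of $U_p$.

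The drift inequality gives $P_2U_p\le\gamma U_p+C\mathbf 1_{\{U_p\le u\}}$ for some $\gamma<1$ and some $u$. Let $P^\sharp f(z)=\mathbb E_z[f(Z(2));O^c]$. For $K$ large, it follows that

$$
P^\sharp(U_p+K)\le\gamma'(U_p+K)\quad\text{with }\gamma'<1.
$$

Hence $\mathbb P_z\{\tau>2n\}\le(P^\sharp)^n1(z)\le C(\gamma')^nU_p(z)$. The exponential martingale inequality then gives the bound on $\mathbb E_ze^{cR}$. The other two bounds follow from $\mathbb E_z\tau\le CU_p(z)$, Dynkin's formula, and the drift inequality. ∎

**Proof of Lemma 2.2(b).** The nondegenerate switching diffusion $Z$ is strong Feller on $\{s,x>0\}$ [19]. A product of two strong Feller kernels is continuous in total variation [18, Chapter 1]. Since $\Pi$ is $P_{1/2}P_{1/2}$ followed by a hitting kernel, it has this continuity.

Under the driftless law, the first $t\ge1$ with $(S,\alpha)=(1,1)$ is at most $2$ with positive probability. Given $(S,\alpha)$, the value of $Y$ at that time is a nondegenerate Gaussian. By part (a), $\Pi(y,B)>0$.

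It follows that $\Pi(\cdot,B)$ is bounded below on compact sets. The same is true of $y\mapsto\mathbb E_y\int_0^1\mathbf 1_{B'}(Z)dt$, for $B'\subset E$ of positive measure. The conditional Borel–Cantelli lemma gives both recurrence statements. ∎

**Proof of Lemma 2.3.** Include the whole path of $\alpha$ in the initial $\sigma$-field. Assumption 2.1 implies $f_1\le Cs$ for $x\le1$. Therefore

$$
v(t)=\mathbf 1_{\{t\le\zeta\}}\Big(\frac{Xf_1(Z)}{\sigma_1(\alpha)S},\ -\frac{jD(Z)}{\sigma_2(\alpha)}\Big)
$$

satisfies $\int_0^\infty|v|^2dt\le C\mathcal E\le CK$. Define

$$
\frac{d\mathbb Q}{d\mathbb P_y}=\exp\Big(\int_0^\infty v\cdot dW-\frac12\int_0^\infty|v|^2dt\Big).
$$

Under $\mathbb Q$, the process $\widetilde W=W-\int v\,dt$ is a Brownian motion independent of $\alpha$, and the law of $\alpha$ is unchanged. Construct $(\hat S,A)$ from $(\widetilde W,\alpha)$. Pathwise uniqueness gives the stated identities up to $\zeta$.

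The density has second moment at most $e^{CK}$, so the first inequality follows from the Cauchy–Schwarz inequality. The relative entropy of $\mathbb Q$ with respect to $\mathbb P_y$ is $\frac12\mathbb E^{\mathbb Q}\int|v|^2dt$, so the second follows from Pinsker's inequality. ∎

## Appendix B. Proofs of the Lemmas in Section 3

**Proof of Lemma 3.1.** Apply Lemma 2.3 with $y=-L$, $j=0$, and $\zeta=H_{-L/2}\wedge L$. The two measures differ by at most $C\sqrt Le^{-L/2}$. For $t\le\zeta\wedge\hat\tau$ we have $|Y(t)+L|\le\Lambda$. Hence

$$
\tau=\hat\tau<H_{-L/2}\quad\text{and}\quad\Delta=\xi+\int_0^{\hat\tau}D(Z)dt\qquad\text{on }\{\Lambda<L/2\}.\tag{B.1}
$$

By the Cauchy–Schwarz inequality and Lemma 2.1,

$$
\mathbb E_y[\tau;H_{-L/2}\le\tau]\le C\,\mathbb P\{\Lambda\ge L/2\}^{1/2}+Ce^{-cL},\tag{B.2}
$$

where $\Lambda$ has its boundary law. By (2.2), this is $O(L^{-r'/2})$.

Let $\Delta'=\Delta\mathbf 1_{\{|\Delta|\le L\}}$. Since $-R\le\Delta\le L$, we have $\mathbb E_y(\Delta-\Delta')^2\le Ce^{-cL}$. The first two moments of $\Delta'$ under $\mathbb P_y$ and $\mathbb Q$ differ by at most $Ce^{-cL}$. By (B.1),

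$$
|\Delta'-\xi|\le\hat\tau\,\omega(e^{-L/2})+3\Lambda\mathbf 1_{\{\Lambda\ge L/2\}}.
$$

Under $\mathbb Q$, the right side tends to zero in $L^2$, and its mean is $O(\omega(e^{-L/2})+L^{1-r'})$. Since $\mathbb E\xi=0$, this gives the estimate of $d$, the convergence in law, and the convergence of second moments.

Uniform integrability of $\Delta^2$ follows from these convergences and from $|\Delta|\le|y|\vee R$. Finally, $\mathbb E_y\tau\to m$ by (B.1) and Lemma 2.1. ∎

**Proof of Lemma 3.2.** Let $c_2=\frac12\mathbb P\{\xi\ge2\}>0$ and

$$
\varphi(u)=\frac1{c_2}\int_0^u\int_v^\infty\varepsilon(t)\,dt\,dv,\qquad F(y)=\varphi(|y|).
$$

Choose $L_0$ so that, for $L\ge L_0$,

$$
\varphi'(L)\le1,\qquad|d(-L)|\le\varepsilon(L),\qquad\mathbb P_{-L}\{\Delta\ge2\}\ge c_2.
$$

Since $\varphi''=-\varepsilon/c_2$ and $\varepsilon$ is nonincreasing,

$$
\varphi(L-\Delta)-\varphi(L)\le-\varphi'(L)\Delta-\frac{2\varepsilon(L)}{c_2}\mathbf 1_{\{\Delta\ge2\}}.
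$$

Taking expectations gives (3.1) outside $\mathcal K$. On $\mathcal K$, it follows from (2.1).

The measure $\nu$ is finite on compact sets and dominates Lebesgue measure, by Lemma 2.2(b). Let $\iota$ be the return time to $\mathcal K$. The excursion formula $\nu(f)=\int_{\mathcal K}\nu(dy)\,\mathbb E_y\sum_{l<\iota}f(Y_l)$ and (3.1) give $\int\varepsilon(|y|)d\nu\le C\nu(\mathcal K)$. Thus $d\in L^1(\nu)$.

It remains to prove that $\nu(d)<0$. For $u\ge L_0$, let $f_u(y)=(y+u)^+$ and $I_u=(-u-1,-u]$. Then

$$
f_u(y+\Delta)-f_u(y)\ge\Delta\mathbf 1_{\{y>-u\}}+\mathbf 1_{I_u}(y)\mathbf 1_{\{\Delta\ge2\}}.
$$

The function $f_u$ is $\nu$-integrable, so $\nu(\Pi f_u-f_u)=0$. Hence

$$
c_2\,\nu(I_u)\le-\nu(d)+\int_{y\le-u}|d|\,d\nu.
$$

In particular, $\Theta(u)=\sup_{v\ge u}\nu(I_v)$ is finite and positive, and

$$
c_2\,\Theta(u)\le-\nu(d)+\Theta(u)\sum_{l\ge0}\varepsilon(u+l).
$$

For large $u$ the sum is less than $c_2$, which forces $\nu(d)<0$. ∎
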